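\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\def\BC{\mathbb{C}}
\def\BP{\mathbb{P}}
\def\BQ{\mathbb{Q}}
\def\BZ{\mathbb{Z}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\cX{\mathcal{X}}
\def\sC{\mathsf{C}}
\def\sD{\mathsf{D}}
\def\sT{\mathsf{T}}
\def\sU{\mathsf{U}}
\def\sV{\mathsf{V}}
\def\sW{\mathsf{W}}
\def\sZ{\mathsf{Z}}
\def\add{\operatorname{add}}
\def\CH{\operatorname{CH}}
\def\coh{\operatorname{coh}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\Ind{\operatorname{Ind}}
\def\Res{\operatorname{Res}}
\def\modd{\operatorname{mod}}
\def\stmod{\operatorname{\underline{mod}}}
\def\Db{\mathsf{D}^{\mathrm{b}}}
\newcommand{\sh}[1]{\langle #1 \rangle}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Construction}[Lemma]{Construction}
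\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Notation}[Lemma]{Notation}

\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Weak cluster tilting without cluster tilting]{Weak cluster tilting without cluster tilting for finite dimensional algebras and Calabi-Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d \geq 1$ we give a finite dimensional symmetric $\BC$-algebra whose module category has weakly $d$-cluster tilting subcategories but no $d$-cluster tilting subcategory. So functorial finiteness cannot be dropped from Iyama's definition, even for finite dimensional algebras. The subcategories we construct cannot be mutated at any indecomposable object.

The same holds for the bounded derived category of every smooth complex projective Calabi-Yau variety of dimension $d+1$. Existence is proved by an infinite iteration of Iyama-Yoshino reduction, and non-existence by Mumford's theorem on zero-cycles.
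\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

This paper separates cluster tilting from weak cluster tilting in the module category of a finite dimensional algebra. We show that such a category can have {\em uncountably many} weakly $d$-cluster tilting subcategories and {\em no} $d$-cluster tilting subcategory, and that mutation can fail at {\em every} indecomposable object. We also show that this is what always happens in the derived category of a complex Calabi-Yau variety.

Here are the definitions. For objects of a module category or a triangulated category, write
\[
  x \perp y \quad \mbox{if} \quad \Ext^1(x,y) = \cdots = \Ext^d(x,y) = 0.
\]
A full subcategory $\sT$ is {\em weakly $d$-cluster tilting} if
\[
  \sT = \{\, y \mid \sT \perp y \,\} = \{\, y \mid y \perp \sT \,\}.
\]
It is {\em right-approximating} if each object $y$ receives a morphism from an object of $\sT$ through which all morphisms from $\sT$ to $y$ factor, and {\em left-approximating} if the dual holds. A weakly $d$-cluster tilting subcategory with both properties, that is, a functorially finite one, is {\em $d$-cluster tilting}. The notion comes from Iyama \cite{I}. We number as in \cite{HJ2}; many authors would say $(d+1)$-cluster tilting.

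Approximations are what produce resolutions, higher Auslander-Reiten sequences and mutations, so it matters how much of the theory follows from orthogonality alone. Holm and J\o rgensen \cite{HJ1}, \cite{HJ2} answered this for the triangulated category generated by a $(d+1)$-spherical object. There, each indecomposable object of a $d$-cluster tilting subcategory can be {\em mutated}, that is, exchanged for another one, in $d$ ways, while in the weak case any number from $0$ to $d$ can occur. The failure is nevertheless limited. Their category has plenty of $d$-cluster tilting subcategories, and by \cite[sec.\ 3]{HJ2}, at most $d$ indecomposable objects of a weakly $d$-cluster tilting subcategory have too few mutations.

Call a weakly $d$-cluster tilting subcategory $\sT$ {\em frozen} if, for each object $y \notin \sT$, the relation $t \perp y$ fails for infinitely many indecomposable $t \in \sT$. Then any weakly $d$-cluster tilting subcategory which contains all but finitely many indecomposable objects of $\sT$ is contained in $\sT$, hence equal to it. In particular, a frozen subcategory has no mutations.

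\begin{Definition}
\label{def:blanket}
Throughout, we fix an algebraically closed field $k$ and an integer $d \geq 1$, and set $n = d+1$.
\begin{enumerate}
\item Suppose $\operatorname{char} k \neq 2$. Let $B$ be a canonical algebra of type $(2,2,2,2)$. Its quiver has six vertices and consists of four paths $p_1, \ldots, p_4$ of length two with a common source and sink, and the relations are $p_3 = p_2 - p_1$ and $p_4 = p_2 - \lambda p_1$ for some $\lambda \neq 0,1$. Set
\[
  A = B^{\otimes n}, \qquad \Lambda = A \ltimes \Hom_k(A,k).
\]
The trivial extension $\Lambda$ is a finite dimensional symmetric algebra.

\item Let $X$ be a {\em Calabi-Yau variety} of dimension $n$: a connected smooth projective variety with $\omega_X \cong \cO_X$ and $H^i(X,\cO_X) = 0$ for $0 < i < n$.
\end{enumerate}
\end{Definition}

Our main results are the following.

\medskip

{\bf Theorem A. }
{\em The category $\modd \Lambda$ has at least $2^{\aleph_0}$ weakly $d$-cluster tilting subcategories which are frozen and neither left- nor right-approximating.}

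{\bf Theorem B. }
{\em The category $\Db(\coh X)$ has at least $2^{\aleph_0}$ weakly $d$-cluster tilting subcategories which are frozen and neither left- nor right-approximating.}

{\bf Theorem C. }
{\em If $k = \BC$, then neither $\modd \Lambda$ nor $\Db(\coh X)$ has a $d$-cluster tilting subcategory.}

\medskip

These categories are wild, so we cannot proceed by listing their indecomposable objects. We use two general results instead. The first is an existence criterion. It refers to {\em frames}, see Definition \ref{def:frame}. Roughly, a frame is a sequence of mutually orthogonal objects which detects every non-zero object, and keeps doing so after reduction at finitely many of its members.

\medskip

{\bf Theorem D. }
{\em Let $\sC$ be a $\Hom$-finite Krull-Schmidt triangulated category with a Serre functor and a frame $(0,(x_s))$. Suppose that a group $G$ of triangulated autoequivalences, not necessarily $k$-linear, fixes each $x_s$ and has countably many orbits on the objects of $\sC$. Then $\sC$ has at least $2^{\aleph_0}$ weakly $d$-cluster tilting subcategories which are frozen and neither left- nor right-approximating.}

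{\bf Theorem E. }
{\em Let a finite group $H$ act on a connected smooth complex projective variety $Y$ of positive dimension, with $H^0(Y,\omega_Y)^H \neq 0$. Then the Grothendieck group of $\Db(\coh^H Y)$ is not generated by the classes of objects $x$ with $\Ext^1(x,x) = 0$.}

\medskip

The idea behind Theorem D is as follows. A sequence of line bundles on $X$ is never weakly $d$-cluster tilting, since it is orthogonal to every skyscraper sheaf. However, we can hold finitely many of its members fixed and move all the others at once by the suspension of the reduced category. This preserves their mutual orthogonality, and a suitable power of the suspension makes them collide with any given unwanted object. We then fix one more member and go on to the next unwanted object.

Let us comment on earlier work. The thick subcategory of $\Db(\coh X)$ generated by $\cO_X$ is the category of \cite{HJ2}, so Theorems B and C describe what happens on passing from it to the whole derived category. Weak cluster tilting with infinitely many indecomposable objects has also been studied for preprojective algebras of non-Dynkin type \cite{BIRS} and for other categories of infinite type $A$ \cite{CKP}, \cite{GHJ}. We know of no earlier weakly $d$-cluster tilting subcategory which fails to be functorially finite in the module category of a finite dimensional algebra, or in the derived category of a smooth projective variety. Our main tool is the reduction of Iyama and Yoshino \cite{IY}. The passage from $\Db(\modd A)$ to self-injective algebras was used to construct cluster tilting modules by Darp\"o and Iyama \cite{DI}. Theorem E rests on the work of Mumford \cite{M} and Bloch and Srinivas \cite{BS}. We do not decide whether, for $d \geq 2$, a category with a $d$-cluster tilting {\em object} can contain a weakly $d$-cluster tilting subcategory which is not functorially finite.

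Section \ref{sec:reduction} collects what we need about reduction. Theorem D is proved in Section \ref{sec:frames} and Theorem E in Section \ref{sec:cycles}. Section \ref{sec:bundles} builds frames from line bundles, and Section \ref{sec:proofs} deduces Theorems A, B, and C.

\begin{Notation}
Objects are counted up to isomorphism, modules are finite dimensional, and subcategories are full and closed under finite direct sums and summands.

In Sections \ref{sec:reduction} and \ref{sec:frames}, $\sC$ is a $k$-linear $\Hom$-finite Krull-Schmidt triangulated category with suspension $\Sigma$ and Serre functor $S$. We write $\sC(x,y)$ for its morphism spaces and set $\nu = S\Sigma^{-d-1}$. Serre duality gives
\begin{equation}
\label{equ:sym}
  x \perp y \; \Leftrightarrow \; y \perp \nu x.
\end{equation}
An object $x$ is {\em rigid} if $x \perp x$, and {\em $\nu$-stable} if $\nu x \cong x$. If $x$ is $\nu$-stable, then $x \perp y$ and $y \perp x$ are equivalent. The class $\sU * \sV$ consists of the middle terms of triangles $u \to y \to v \to \Sigma u$ with $u \in \sU$ and $v \in \sV$.
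\end{Notation}

\section{Reduction at a rigid object}
\label{sec:reduction}

\begin{Construction}
\label{con:IY}
Let $g$ be rigid and $\nu$-stable, and set
\[
  \sZ(g) = \{\, y \mid g \perp y \,\} = \{\, y \mid y \perp g \,\}.
\]
Let $\sC_g$ be the quotient of $\sZ(g)$ by the morphisms which factor through $\add g$. By \cite[sec.\ 4]{IY}, this is a triangulated category. Its suspension $\sh{1}_g$ sends $y$ to the cone of a left $\add g$-approximation of $y$. A triangle of $\sC$ whose three objects are in $\sZ(g)$ induces a triangle of $\sC_g$, and for $x,y \in \sZ(g)$ we have
\begin{equation}
\label{equ:Ext}
  \sC(x,\Sigma^i y) \cong \sC_g(x, y\sh{i}_g) \quad \mbox{for $1 \leq i \leq d$}.
\end{equation}
So $\perp$ has the same meaning in $\sC$ and $\sC_g$, and it is preserved when $\sh{m}_g$ is applied to both objects.

Call $y \in \sZ(g)$ {\em $g$-reduced} if it has no non-zero summand in $\add g$. Each object of $\sC_g$ has a unique $g$-reduced representative, and $y\sh{m}_g$ will always mean this representative. For each $m \in \BZ$ there is a triangle
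\begin{equation}
\label{equ:tri}
  y\sh{m-1}_g \to g_m \to y\sh{m}_g \to \Sigma\big( y\sh{m-1}_g \big)
\end{equation}
in $\sC$ whose first two morphisms are a minimal left and a minimal right $\add g$-approximation. Both lie in the radical of $\sC$. A triangulated autoequivalence of $\sC$ which fixes $g$, such as $\nu$, commutes with $\sh{m}_g$ on objects.
\end{Construction}

The next lemma says that a reduction can be carried out in two steps.

\begin{Lemma}
\label{lem:twostep}
Let $f$ and $g = f \oplus x$ be rigid and $\nu$-stable, and let $y \in \sZ(g)$. There is a triangle $y \to x' \to y' \to y\sh{1}_f$ in $\sC_f$ with $x' \in \add x$ and $y' \in \sZ(g)$. For every such triangle, $y' \cong y\sh{1}_g$ in $\sC_g$.
\end{Lemma}

\begin{proof}
A left $\add g$-approximation of $y$ and its cone in $\sC$ induce such a triangle. In any such triangle, $y \to x'$ is a left $\add x$-approximation in $\sC_f$ because $\sC_f(y',x\sh{1}_f) = 0$. The cones of two left $\add x$-approximations of $y$ agree up to summands in $\add x$.
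\end{proof}

\begin{Definition}
For a rigid object $g$ and $0 \leq j \leq d$, set
\[
  \sW_j(g) = \add g * \add \Sigma g * \cdots * \add \Sigma^j g,
  \qquad \sW(g) = \sW_d(g).
\]
\end{Definition}

For $1 \leq j \leq d$ we have $\sW_j(g) = \add g * \Sigma \sW_{j-1}(g)$ and $\sC(g,\Sigma\sW_{j-1}(g)) = 0$. Hence each $\sW_j(g)$ is closed under summands by \cite[prop.\ 2.1]{IY}.

\begin{Lemma}
\label{lem:W}
Let $g$ be rigid and $\nu$-stable.
\begin{enumerate}
\item If $e \in \sW(g)$, then each morphism from an object of $\sZ(g)$ to $e$ factors through $\add g$.

\item If $e \notin \sW(g)$, then there is a morphism $\alpha : e' \to e$ with $e' \in \sZ(g)$ and $e' \notin \add g$ which has the following property. If $w \in \sZ(g)$ and $\beta : w \to e'$ does not factor through $\add g$, then neither does $\alpha\beta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Objects of $\sZ(g)$ have no non-zero morphisms to $\Sigma\sW_{d-1}(g)$.

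(ii) Set $e_d = e$. For $i = d, \ldots, 1$, complete a left $\add \Sigma^i g$-approximation of $e_i$ to a triangle
\[
  \Sigma^{i-1} g_i \to e_{i-1} \to e_i \to \Sigma^i g_i.
\]
For $i \leq j \leq d$ we have $\sC(\Sigma^{i-1}g_i,\Sigma^j g) = 0$, so descending induction gives $\sC(e_{i-1},\Sigma^j g) = 0$ for these $j$. Thus $e' = e_0$ is in $\sZ(g)$. By the octahedral axiom, the composition $\alpha : e' \to e$ lies in a triangle
\[
  c \to e' \stackrel{\alpha}{\to} e \to \Sigma c
\]
with $c \in \sW_{d-1}(g)$. Since $e \notin \sW(g)$, we get $e' \notin \add g$.

Suppose that $\alpha\beta$ factors as $w \to g' \to e$ with $g' \in \add g$. As $\sC(g',\Sigma c) = 0$, the morphism $g' \to e$ lifts to $e'$. The difference between $\beta$ and $w \to g' \to e'$ then factors through $c$, hence through $\add g$ by (i). So $\beta$ factors through $\add g$.
\end{proof}

\begin{Lemma}
\label{lem:intersection}
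If $g \oplus g'$ is rigid and $\add g \cap \add g' = \add f$, then $\sW(g) \cap \sW(g') = \sW(f)$.
\end{Lemma}

\begin{proof}
We show $\sW_j(g) \cap \sW_j(g') \subseteq \sW_j(f)$ by induction on $j \leq d$, the case $j = 0$ being the assumption. Let $e$ be in the intersection. There is a triangle $c \to g_0 \to e \to \Sigma c$ with $g_0 \in \add g$ and $c \in \sW_{j-1}(g)$. Since $\sC(g \oplus g',\Sigma c) = 0$, the morphism $g_0 \to e$ is a right $\add(g \oplus g')$-approximation. Let $c' \to h \to e \to \Sigma c'$ be the triangle on a minimal such approximation. Then $h$ is a summand of $g_0$ and $c'$ is a summand of $c$. The same applies to $g'$, so $h \in \add f$ and $c' \in \sW_{j-1}(g) \cap \sW_{j-1}(g') \subseteq \sW_{j-1}(f)$. Hence $e \in \sW_j(f)$.
\end{proof}

We also record the standard construction of resolutions, cf.\ \cite[sec.\ 3]{IY}.

\begin{Lemma}
\label{lem:resolution}
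\begin{enumerate}
\item Let $\sU$ be a right-approximating subcategory with $\sU \perp \sU$. For each object $b$ there is an object $b'$ with $\sU \perp b'$ and $b \in \sU * \Sigma\sU * \cdots * \Sigma^{d-1}\sU * \add \Sigma^d b'$.

\item Let $\sT$ be weakly $d$-cluster tilting and left- or right-approximating. Then each object is in $\sW(t)$ for some $t \in \sT$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Set $b_0 = b$ and complete right $\sU$-approximations to triangles $b_j \to u_{j-1} \to b_{j-1} \to \Sigma b_j$. For $j \geq 1$ we have $\sC(\sU,\Sigma b_j) = 0$, and $\sC(\sU,\Sigma^{i+1}b_j) \cong \sC(\sU,\Sigma^i b_{j-1})$ for $1 \leq i \leq d-1$. So $b' = b_d$ works.

(ii) If $\sT$ is right-approximating, then (i) gives $\sC = \sT * \cdots * \Sigma^d\sT$. If it is left-approximating, then the dual of (i) gives $\sC = \Sigma^{-d}\sT * \cdots * \sT$, and we apply $\Sigma^d$.
\end{proof}

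\section{Frames}
\label{sec:frames}

\begin{Definition}
\label{def:frame}
A {\em frame} $(f,(x_s)_{s \in J})$ consists of an object $f$ and a countably infinite family of objects $x_s$ satisfying the following.
\begin{itemize}
\item[(F1)] The object $f$ is rigid and $\nu$-stable. Each $x_s$ is the direct sum of a finite $\nu$-orbit of indecomposable objects in $\sZ(f)$. These orbits are distinct and lie outside $\add f$, and $x_s \perp x_t$ for all $s,t \in J$.

\item[(F2)] Let $I \subseteq J$ be finite, possibly empty, and set $g = f \oplus \bigoplus_{s \in I} x_s$. If $y \in \sZ(g)$ and $y \notin \add g$, then there is an $m \in \BZ$ such that $x_s \perp y\sh{m}_g$ fails for infinitely many $s$.
\end{itemize}
\end{Definition}

\begin{Lemma}
\label{lem:moves}
Let $(f,(x_s)_{s \in J})$ be a frame. The following are also frames.
\begin{enumerate}
\item $(f \oplus x_t,(x_s)_{s \neq t})$ for $t \in J$, said to arise by {\em absorbing} $x_t$.
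\item $(f,(x_s\sh{r}_f)_{s \in J})$ for $r \in \BZ$, said to arise by {\em shifting}.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (i) is immediate. In (ii), condition (F1) holds because $\sh{r}_f$ permutes the indecomposable objects of $\sZ(f)$ outside $\add f$, commutes with $\nu$, and preserves $\perp$.

Condition (F2) only depends on the triangulated category $\sC_f$ and its objects $x_s$. Indeed, by \eqref{equ:Ext}, the relation $\perp$, and hence $\sZ(g)$, can be read off in $\sC_f$. By Lemma \ref{lem:twostep}, so can the permutation $\sh{1}_g$ of the objects of $\sC_g$. Since $\sh{r}_f$ is a triangulated autoequivalence of $\sC_f$, it preserves (F2).
\end{proof}

Condition (F2) only detects objects of $\sZ(f)$. To rule out mutations we must detect the other objects too, and this needs an extra condition on $f$. By \cite[sec.\ I.2]{RV}, each indecomposable object $p$ has an Auslander-Reiten triangle
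\begin{equation}
\label{equ:AR}
  \Sigma^d \nu p \to e_p \to p \to Sp.
\end{equation}
A morphism to $p$ factors through $e_p \to p$ if and only if it is in the radical.

\begin{Definition}
A frame $(f,(x_s))$ is {\em open} if $e_p \notin \sW(f)$ for each indecomposable summand $p$ of $f$.
\end{Definition}

A frame with $f = 0$ is open. Shifting preserves openness because it does not change $f$.

\begin{Proposition}
\label{pro:detect}
Let $(f,(x_s))$ be an open frame and $y$ any object outside $\add f$. There is an $m \in \BZ$ such that $x_s\sh{m}_f \perp y$ fails for infinitely many $s$.
\end{Proposition}

\begin{proof}
If $y \in \sZ(f)$, then this follows from (F2) with $I = \emptyset$. Otherwise $p \perp y$ fails for some indecomposable summand $p$ of $f$.

As $e_p \notin \sW(f)$, Lemma \ref{lem:W}(ii) provides $e' \to e_p$ with $e' \in \sZ(f)$ and $e' \notin \add f$. Applying (F2) to $e'$ and using \eqref{equ:Ext}, we find an $m$ such that $\sC_f(x_s\sh{m}_f,e') \neq 0$ for infinitely many $s$. Fix such an $s$ and set $w = x_s\sh{m}_f$. By Lemma \ref{lem:W}(ii) there is a morphism $\gamma : w \to e_p$ which does not factor through $\add f$. Consider the triangle
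\[
  w \to f' \to w\sh{1}_f \to \Sigma w
\]
from \eqref{equ:tri}, where $f' \in \add f$.

We claim that $p$ is a summand of $f'$. The composition of $\gamma$ with $e_p \to p$ factors as $w \to f' \to p$. If the claim fails, then $f' \to p$ is in the radical and lifts to $e_p$. But $\sC(w,e_p) \to \sC(w,p)$ is injective by \eqref{equ:AR}, since $\nu p \in \add f$ gives $\sC(w,\Sigma^d\nu p) = 0$. So $\gamma$ factors through $f'$, a contradiction.

Thus $f' \perp y$ fails, and by the triangle one of $x_s\sh{m}_f \perp y$ and $x_s\sh{m+1}_f \perp y$ fails. One of these alternatives occurs for infinitely many $s$.
\end{proof}

\begin{Proposition}
\label{pro:absorb}
Let $(f,(x_s))$ be an open frame. For all but finitely many $t$, absorbing $x_t$ gives an open frame.
\end{Proposition}

\begin{proof}
If $p$ is an indecomposable summand of $f$, then $e_p \notin \sW(f)$, so Lemma \ref{lem:intersection} shows that $e_p \in \sW(f \oplus x_t)$ for at most one $t$.

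Now let $t$ be arbitrary and set $g = f \oplus x_t$. It remains to show $e_p \notin \sW(g)$ for the indecomposable summands $p$ of $x_t$. Suppose that this fails for one of them. They form a $\nu$-orbit, so it fails for all of them.

Let $w \in \sZ(g)$ be $g$-reduced, with minimal left $\add g$-approximation $\iota : w \to g'$. We claim that $g' \in \add f$. If not, then there is a split epimorphism $\sigma : g' \to p$ to an indecomposable summand $p$ of $x_t$. Since $w$ is $g$-reduced, $\sigma\iota$ is in the radical and lifts to $e_p$. By Lemma \ref{lem:W}(i) the lift factors through $\add g$, hence through $\iota$. So $\sigma\iota = \rho\iota$ where $\rho : g' \to e_p \to p$ is in the radical. Then $\sigma - \rho$ is a split epimorphism which kills $\iota$, contradicting minimality.

It follows that $w\sh{1}_g = w\sh{1}_f$ for all $g$-reduced $w \in \sZ(g)$. As $\sh{1}_g$ permutes these objects, $w\sh{m}_g = w\sh{m}_f$ for all $m \in \BZ$. In particular, $x_s\sh{m}_f$ is in $\sZ(g)$ for all $s \neq t$ and all $m$, so $x_s \perp x_t\sh{-m}_f$. This contradicts (F2) with $I = \emptyset$ and $y = x_t$.
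\end{proof}

{\bf Proof of Theorem D. }
Choose objects $y_1, y_2, \ldots$ among which each $G$-orbit is represented infinitely often. Starting from the given frame, we construct open frames with first entries $0 = f_0, f_1, f_2, \ldots$, each a summand of the next. The $j$th frame arises from the previous one in two steps.

{\em Step 1.} If $y_j \in \add f_{j-1}$, do nothing. Otherwise, use Proposition \ref{pro:detect} to shift the frame so that $x_s \perp y_j$ fails for infinitely many $s$. By Proposition \ref{pro:absorb} we can absorb one of these $x_s$ and keep the frame open.

{\em Step 2.} Let $(f,(x_s))$ be the frame now at hand. Apply Proposition \ref{pro:absorb} to it and to its shift $(f,(x_s\sh{1}_f))$. This gives a $t$ such that absorbing $x_t$ in the former and absorbing $x_t\sh{1}_f$ in the latter both produce open frames. Choose either of them as the $j$th frame.

Set $\sT = \bigcup_j \add f_j$. Then $\sT \perp \sT$. By the last sentence of Construction \ref{con:IY} and induction, $G$ fixes all the entries of all the frames. In particular, it fixes each absorbed object and preserves $\sT$.

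Let $y \notin \sT$. There are infinitely many $j$ for which $y_j$ is in the orbit of $y$. For each of them $y_j \notin \add f_{j-1}$, so Step 1 absorbs an object $x$ for which $x \perp y_j$ fails. As $G$ fixes $x$, the relation $x \perp y$ fails too, and as $x$ is $\nu$-stable, so does $y \perp x$. Objects absorbed at different times have no common non-zero summand. Hence $\sT$ is weakly $d$-cluster tilting and frozen.

Let $p$ be an indecomposable summand of $f_1$. If $\sT$ were left- or right-approximating, then Lemma \ref{lem:resolution}(ii) would give $e_p \in \sW(f_j)$ for large $j$. This is impossible because the $j$th frame is open.

Finally, make all choices by a fixed rule, except for the choice between two frames in Step 2. If two sequences of such choices first differ at some stage, then one of the resulting subcategories contains $x_t$ and the other contains $x_t\sh{1}_f$. They are different since $\sC(x_t\sh{1}_f,\Sigma x_t) \neq 0$ by \eqref{equ:Ext}. So we obtain $2^{\aleph_0}$ subcategories.
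\hfill $\Box$

\section{Rigid objects and zero-cycles}
\label{sec:cycles}

In this section $k = \BC$, and $Y$ and $H$ are as in Theorem E. The following lemma is a form of the familiar principle that objects without self-extensions do not deform.

\begin{Lemma}
\label{lem:countable}
Only countably many objects $x$ of $\Db(\coh^H Y)$ satisfy $\Ext^1(x,x) = 0$.
\end{Lemma}

\begin{proof}
The variety and the action descend to a variety $Y_0$ over a countable algebraically closed field $k_0 \subset \BC$. The category $\Db(\coh^H Y_0)$ has countably many objects, so it is enough to show that each such $x$ descends to $Y_0$.

There is an integral affine $k_0$-variety $R$ and an $H$-equivariant perfect complex $\cX$ on $Y_0 \times R$ such that $x$ is the derived fibre of $\cX$ at a $\BC$-point over the generic point of $R$. By semicontinuity, there is a point $r \in R(k_0)$ whose fibre $x_0$ satisfies $\Ext^1(x_0,x_0) = 0$. The complex
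\[
  P = \mathrm{R}\!\Hom(x_0 \boxtimes \cO_R,\cX)^H
\]
is perfect over $R$, and its derived fibre at $r$ computes the equivariant groups $\Ext^*(x_0,x_0)$. So the minimal free model of $P$ over the local ring at $r$ is zero in degree $1$. It follows that, after shrinking $R$ around $r$, the identity of $x_0$ lifts to a morphism $x_0 \boxtimes \cO_R \to \cX$. The support of its cone is closed and misses the fibre over $r$. Since $Y_0$ is proper, the support misses the generic fibre too, whence $x \cong x_0 \otimes_{k_0} \BC$.
\end{proof}

\begin{Remark}
\label{rmk:Mumford}
Let $\Gamma$ be a cycle of dimension $\dim Y$ on $Y \times Y$ and let $z \in \CH_0(Y)$. We need the following facts, which go back to \cite{M}; see \cite{BS} and \cite[ch.\ 10]{V}.
\begin{enumerate}
\item The set of $y \in Y(\BC)$ with $\Gamma_*[y] = z$ in $\CH_0(Y)$ is a countable union of Zariski closed subsets.
\item If this set is all of $Y(\BC)$, then $\Gamma^*$ is zero on $H^0(Y,\omega_Y)$.
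\end{enumerate}
\end{Remark}

{\bf Proof of Theorem E. }
Suppose that these classes generate the Grothendieck group. Then it is countable by Lemma \ref{lem:countable}. Let $\Gamma$ be the sum of the graphs of the elements of $H$. Forgetting the action and taking the top component of the Chern character maps the Grothendieck group to $\CH_0(Y) \otimes \BQ$, and sends the induced sheaf $\bigoplus_{h \in H} \cO_{hy}$ to $\Gamma_*[y]$. So $\Gamma_*[y]$ takes only countably many values in $\CH_0(Y) \otimes \BQ$.

Hence $Y(\BC)$ is covered by countably many sets of the form $\{\, y \mid N\Gamma_*[y] = z \,\}$ with $N \geq 1$ and $z \in \CH_0(Y)$. It is not a countable union of proper closed subsets, so by Remark \ref{rmk:Mumford}(i) one of these sets is $Y(\BC)$. Remark \ref{rmk:Mumford}(ii) now shows that $N\Gamma^*$ is zero on $H^0(Y,\omega_Y)$. But it multiplies a non-zero invariant form by $N|H|$, a contradiction.
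\hfill $\Box$

\section{Frames of line bundles}
\label{sec:bundles}

We begin with the Calabi-Yau variety $X$. By Serre vanishing, it has an ample line bundle $L$ with $H^i(X,L^r) = 0$ for all $i,r > 0$.

\begin{Proposition}
\label{pro:frameX}
The objects $x_s = L^{-s}$ with $s \geq 0$ form a frame $(0,(x_s))$ in $\sC = \Db(\coh X)$.
\end{Proposition}

\begin{proof}
Here $\nu$ is the identity. By the choice of $L$, the Calabi-Yau condition and Serre duality, $H^i(X,L^r) = 0$ for $1 \leq i \leq d$ and all $r \in \BZ$. This gives (F1).

Let $g$ and $y$ be as in (F2) and write $y_m = y\sh{m}_g$. These objects are non-zero, and \eqref{equ:tri} gives triangles $y_{m-1} \to g_m \to y_m \to \Sigma y_{m-1}$. Since $\sC(g,\Sigma^i g) = 0$ for $i < 0$, we have
\[
  \sC(g,\Sigma^i y_{m-1}) \cong \sC(g,\Sigma^{i-1}y_m) \quad \mbox{for $i \leq -1$}.
\]
Thus $\sC(g,\Sigma^{-1}y_m) \cong \sC(g,\Sigma^{m-1}y_0)$ for $m \leq 0$, and this is zero for $m \ll 0$. For such $m$, the sequences
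\[
  0 \to \sC(g,y_{m-1}) \to \sC(g,g_m) \to \sC(g,y_m) \to 0
\]
are exact, and they splice to a minimal projective resolution over $\End(g)$. This algebra is triangular with diagonal entries $k$, so it has finite global dimension. Hence $g_m = 0$ and $y_{m-1} \cong \Sigma^{-1}y_m$ for all $m \ll 0$.

It follows that some cohomology sheaf $\cH^i(y_m)$ with $i \geq 1$ is non-zero. The triangles give $\cH^{i+1}(y_{m-1}) \cong \cH^i(y_m)$ for all $i \geq 1$ and all $m$, so $\cH^1(y_m) \neq 0$ for some $m$. For this $m$ and all $s \gg 0$, ampleness gives
\[
  \sC(x_s,\Sigma y_m) \cong H^0(X,\cH^1(y_m) \otimes L^s) \neq 0.
\]
This proves (F2).
\end{proof}

We turn to the algebra $\Lambda$, so $\operatorname{char} k \neq 2$ for the rest of the section.

\begin{Construction}
\label{con:Lambda}
Let $E$ be the elliptic curve which is the double cover of $\BP^1$ branched at $0,1,\infty,\lambda$. The group $H = \{\pm 1\}^n$ acts factorwise on $Y = E^n$, with quotient map $q : Y \to (\BP^1)^n$. Let $\chi$ be the character of $H$ which multiplies the coordinates, and set
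\[
  \sD = \Db(\coh^H Y).
\]
Since $\omega_Y \cong \cO_Y \otimes \chi$, the Serre functor of $\sD$ is $S_{\sD} = \Sigma^n(- \otimes \chi)$.

Let $L = q^*\cO(1,\ldots,1)$ with its natural equivariant structure. Choose a sequence $\rho_0,\rho_1,\ldots$ in which each character of $H$ occurs infinitely often, and set $a_s = L^{-s} \otimes \rho_s$.
\end{Construction}

\begin{Lemma}
\label{lem:generate}
Let $M \in \coh^H Y$ and $N \geq 0$. There is a complex $Q = (Q_n \to \cdots \to Q_0)$ in degrees $-n,\ldots,0$, whose terms are finite direct sums of objects $a_s$ with $s \geq N$, and a split epimorphism $Q \to M$ in $\sD$.
\end{Lemma}

\begin{proof}
Decompose $q_*M = \bigoplus_\rho M_\rho \otimes \rho$ according to the characters of $H$. For each $\rho$, choose $s \geq N$ with $\rho_s = \rho$, so large that $M_\rho$ is a quotient of a finite sum of copies of $\cO(-s,\ldots,-s)$. As $q$ is affine, $q^*q_*M \to M$ is surjective. So $M$ is a quotient of a finite sum of objects $a_s$ with $s \geq N$.

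Iteration gives an exact sequence $0 \to K \to Q_n \to \cdots \to Q_0 \to M \to 0$, hence a triangle $\Sigma^n K \to Q \to M \to \Sigma^{n+1}K$. The last morphism is zero because $Y$ is smooth and projective of dimension $n$ and $|H|$ is invertible in $k$.
\end{proof}

\begin{Construction}
\label{con:pi}
By \cite[prop.\ 4.1 and exa.\ 5.8]{GL}, the category of $\{\pm 1\}$-equivariant coherent sheaves on $E$ has a tilting bundle with endomorphism algebra $B$. By the K\"unneth formula, its $n$th external tensor power has no higher self-extensions and has endomorphism algebra $A$. The thick subcategory it generates contains all external products, in particular the $a_s$, so it equals $\sD$ by Lemma \ref{lem:generate}. Hence $\sD \simeq \Db(\modd A)$.

Grade $\Lambda$ by placing $A$ in degree $0$ and $\Hom_k(A,k)$ in degree $1$. Since $A$ has finite global dimension, Happel's theorem \cite[sec.\ II.4]{H} identifies $\sD$ with the stable category of graded $\Lambda$-modules. In that category the Serre functor is $\Sigma^{-1}$ followed by the degree shift, so the degree shift corresponds to
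\[
  F = S_{\sD}\Sigma = \Sigma^{n+1}(- \otimes \chi).
\]
Forgetting the grading thus gives a triangulated functor $\pi$ from $\sD$ to the stable category $\sC = \stmod \Lambda$, with $\pi F \cong \pi$ and
\begin{equation}
\label{equ:cover}
  \sC(\pi a,\pi b) = \bigoplus_{j \in \BZ} \sD(F^j a,b).
\end{equation}
As $\Lambda$ is symmetric, the Serre functor of $\sC$ is $\Sigma^{-1}$. Therefore
\begin{equation}
\label{equ:nu}
  \nu = \Sigma^{-n-1}, \qquad \nu\pi a \cong \pi(a \otimes \chi).
\end{equation}
\end{Construction}

\begin{Proposition}
\label{pro:frameLambda}
The objects $x_s = \pi a_s \oplus \pi(a_s \otimes \chi)$ with $s \geq 0$ form a frame $(0,(x_s))$ in $\sC = \stmod \Lambda$.
\end{Proposition}

\begin{proof}
(F1). By the K\"unneth formula, the cohomology of $L^r$ is concentrated in degree $0$ for $r > 0$ and in degree $n$ for $r < 0$. The characters in $H^i(Y,\cO_Y)$ are the products of $i$ distinct coordinate characters. So the trivial character occurs only for $i = 0$, and $\chi$ only for $i = n$. By \eqref{equ:cover}, we have $\End(x_s) = k \times k$ and
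\begin{equation}
\label{equ:degrees}
  \sC(x_s,\Sigma^i x_t) \neq 0 \; \Rightarrow \;
  \left\{
  \begin{array}{l}
    i \equiv 0 \pmod{n+1} \mbox{ and } s \geq t, \mbox{ or} \\[1mm]
    i \equiv n \pmod{n+1} \mbox{ and } s \leq t.
  \end{array}
  \right.
\end{equation}
In particular $x_s \perp x_t$ for all $s$ and $t$. By \eqref{equ:nu}, the two indecomposable summands of $x_s$ form a $\nu$-orbit. The orbits are distinct because $\sC(x_s,x_t) = 0$ for $s < t$.

(F2). Let $g$ and $y$ be as in (F2), write $y_m = y\sh{m}_g$, and consider the triangles
\[
  y_{m-1} \stackrel{\iota_m}{\longrightarrow} g_m \longrightarrow y_m \longrightarrow \Sigma y_{m-1}.
\]
Assume for a contradiction that, for each $m$, we have $x_s \perp y_m$ for $s \gg 0$. The bound on $s$ may depend on $m$.

First we show that, for each $m$ and all $s \gg 0$,
\begin{equation}
\label{equ:concentrated}
  \sC(x_s,\Sigma^i y_m) = 0 \quad \mbox{for all $i \not\equiv 0 \pmod{n+1}$}.
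\end{equation}
Since $\Sigma^{n+1}x_s \cong x_s$, only the residue of $i$ matters, and the residues $1,\ldots,n-1$ are covered by the assumption. For the residue $n$, use the exact sequence
\[
  \sC(x_s,\Sigma^{n-1}y_{m+1}) \to \sC(x_s,\Sigma^n y_m) \to \sC(x_s,\Sigma^n g_{m+1}).
\]
For $s \gg 0$, the first term is zero by assumption and the last by \eqref{equ:degrees}.

Next we show that $\sC(x_t,\iota_m)$ is injective for all $t$ and $m$. Let $\varphi : x_t \to y_{m-1}$ satisfy $\iota_m\varphi = 0$, so that $\varphi$ factors through $\Sigma^{-1}y_m$. Choose $N$ such that \eqref{equ:concentrated} holds for $y_{m-1}$ and $y_m$ when $s \geq N$. Lemma \ref{lem:generate} with $M = a_t \oplus (a_t \otimes \chi)$ gives a split epimorphism $\varepsilon : \pi Q \to x_t$. There is a triangle $Q_0 \to Q \to Q' \to \Sigma Q_0$ with $Q' \in \add \Sigma Q_1 * \cdots * \add \Sigma^n Q_n$. By \eqref{equ:concentrated},
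\[
  \sC(\pi Q_0,\Sigma^{-1}y_m) = 0, \qquad \sC(\pi Q',y_{m-1}) = 0.
\]
The first equation shows that $\varphi\varepsilon$ vanishes on $\pi Q_0$, so it factors through $\pi Q'$. The second then gives $\varphi\varepsilon = 0$, whence $\varphi = 0$.

Consequently, the sequences
\[
  0 \to \sC(g,y_{m-1}) \to \sC(g,g_m) \to \sC(g,y_m) \to 0
\]
are exact for all $m \in \BZ$. They splice to an acyclic complex of finitely generated projective $\End(g)$-modules with radical differentials. By \eqref{equ:degrees}, the algebra $\End(g)$ is triangular with semisimple diagonal blocks, so it has finite global dimension. Hence the complex is contractible, and therefore zero.

So $g_m = 0$ and $y_m = \Sigma^m y_0$ for all $m$. Now \eqref{equ:concentrated} for $m = 0,1$ shows that there is an $N$ with $\sC(x_s,\Sigma^i y_0) = 0$ for all $i \in \BZ$ and $s \geq N$. By Lemma \ref{lem:generate}, this implies $\sC(\pi a,y_0) = 0$ for all $a \in \sD$. The simple $\Lambda$-modules are gradable, so they have the form $\pi a$, and every module is an iterated extension of them. Thus $y_0 = 0$, contradicting $y \notin \add g$.
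\end{proof}

\section{Proofs of Theorems A, B, and C}
\label{sec:proofs}

\begin{Remark}
\label{rmk:G}
Let $\sC$ be $\stmod \Lambda$ or $\Db(\coh X)$. Choose a countable algebraically closed subfield $k_0 \subseteq k$ over which $\Lambda$, respectively the pair $(X,L)$, is defined. The group $G = \operatorname{Aut}(k/k_0)$ acts on $\sC$ by triangulated autoequivalences, and it fixes the objects defined over $k_0$.

It has countably many orbits on objects. Indeed, each object is defined over an algebraically closed subfield $K \subseteq k$ of finite transcendence degree over $k_0$. Such a field is countable, so only countably many objects are defined over it, and two such subfields of the same transcendence degree are conjugate under $G$.
\end{Remark}

{\bf Proof of Theorem A. }
Take the frame of Proposition \ref{pro:frameLambda}. A module without self-extensions has an open orbit in its module variety by Voigt's lemma \cite[sec.\ 1]{Ga}. The $k_0$-points of this variety are dense, so each $x_s$ is defined over $k_0$. By Remark \ref{rmk:G}, Theorem D applies to $\sC = \stmod \Lambda$.

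Let $\sT$ be one of the resulting subcategories and take its preimage in $\modd \Lambda$. Since $\Ext^i_\Lambda(x,y) = \sC(x,\Sigma^i y)$ for $i \geq 1$, the preimage is weakly $d$-cluster tilting and frozen. It is neither left- nor right-approximating, because approximations in $\modd \Lambda$ induce approximations in $\sC$.
\hfill $\Box$

{\bf Proof of Theorem B. }
Apply Theorem D to the frame of Proposition \ref{pro:frameX} and the group of Remark \ref{rmk:G}.
\hfill $\Box$

{\bf Proof of Theorem C. }
By Lemma \ref{lem:resolution}(ii), the objects of a $d$-cluster tilting subcategory of $\Db(\coh X)$ would generate the Grothendieck group. This contradicts Theorem E with the trivial group.

Suppose that $\modd \Lambda$ has a $d$-cluster tilting subcategory. Its image $\sT$ in $\sC = \stmod \Lambda$ is $d$-cluster tilting, and $\nu\sT = \sT$ by \eqref{equ:sym}. We keep the notation of Constructions \ref{con:Lambda} and \ref{con:pi}.

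Each module $t$ with $\Ext^1_\Lambda(t,t) = 0$ is gradable; we recall the argument, cf.\ \cite{KMV}. Let $\delta$ be the derivation of $\Lambda$ which multiplies a homogeneous element by its degree. The induced derivation $\Lambda \to \End_{\BC}(t)$ is inner, so there is a $\theta \in \End_{\BC}(t)$ with $[\theta,u] = \delta(u)$ on $t$ for all $u \in \Lambda$. The generalised eigenspaces of $\theta$ grade $t$ by $\BC$. Each coset of $\BZ$ gives a summand of $t$, whose degrees can be translated into $\BZ$.

So if $\sV = \{\, a \in \sD \mid \pi a \in \sT \,\}$, then $\sT = \pi\sV$. The subcategory $\sV$ is closed under $F^{\pm 1}$, and under $- \otimes \chi$ by \eqref{equ:nu}. It is also right-approximating. Namely, for $c \in \sD$, take a right $\sT$-approximation $\pi a \to \pi c$. By \eqref{equ:cover} it has finitely many non-zero homogeneous components $F^j a \to c$. A morphism $a' \to c$ with $a' \in \sV$ factors through $\pi a \to \pi c$ after applying $\pi$, and the degree zero part of this factorisation is a factorisation through the sum of the components.

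Let $H_0$ be the kernel of $\chi$ and set $\sD_0 = \Db(\coh^{H_0} Y)$. The restriction functor $\Res : \sD \to \sD_0$ has a faithful right adjoint $\Ind$, and $\Ind\Res a \cong a \oplus (a \otimes \chi)$. Set $\sU = \add \Res \sV$. Adjunction and \eqref{equ:cover} give $\sU \perp \sU$. Moreover, $\sU$ is right-approximating: if $a \to \Ind b$ is a right $\sV$-approximation, then its adjoint $\Res a \to b$ is a right $\sU$-approximation.

Let $b \in \sD_0$. Lemma \ref{lem:resolution}(i) gives $b'$ with $\sU \perp b'$ and
\[
  b \in \sU * \Sigma\sU * \cdots * \Sigma^{d-1}\sU * \add \Sigma^d b'.
\]
For $a \in \sV$ and $1 \leq i \leq d$ we have
\[
  \sC(\pi a,\Sigma^i \pi\Ind b') = \bigoplus_{j \in \BZ} \sD_0(\Res F^j a,\Sigma^i b') = 0,
\]
so $\pi\Ind b' \in \sT$. Since $\pi\Ind$ is faithful, it follows that $\Ext^1(b',b') = 0$.

Thus the Grothendieck group of $\sD_0$ is generated by classes of objects without self-extensions. But $H^0(Y,\omega_Y) \cong \chi$ is trivial as a representation of $H_0$, so this contradicts Theorem E.
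\hfill $\Box$

\end{document}
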